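\documentclass[leqno,10pt]{amsart}
\usepackage{amsmath,amssymb,tikz-cd}

\swapnumbers
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prp}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{nul}[thm]{}
\newtheorem{dfn}[thm]{Definition}
\newtheorem{ntn}[thm]{Notation}
\newtheorem{rec}[thm]{Recollection}
\newtheorem{cnstr}[thm]{Construction}
\newtheorem{exm}[thm]{Example}
\newtheorem{wrn}[thm]{Warning}
\numberwithin{equation}{thm}

\newcommand{\A}{\mathbf{A}}
\newcommand{\B}{\mathbf{B}}
\newcommand{\D}{\mathbf{D}}
\newcommand{\E}{\mathbf{E}}
\newcommand{\X}{\mathbf{X}}
\newcommand{\LL}{\mathbf{L}}
\newcommand{\PP}{\mathbf{P}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\Sph}{\mathbb{S}}
\newcommand{\Sp}{\mathbf{Sp}}
\newcommand{\Mod}{\mathbf{Mod}}
\newcommand{\cyc}{\text{\copyright}}
\newcommand{\op}{\mathrm{op}}
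\newcommand{\id}{\mathrm{id}}
\newcommand{\Nm}{\mathrm{Nm}}
\newcommand{\PrL}{\mathrm{Pr}^{L}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cP}{\mathcal{P}}
\DeclareMathOperator{\Fun}{Fun}
\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator{\cofib}{cofib}
\DeclareMathOperator{\fib}{fib}
\DeclareMathOperator*{\colim}{colim}

\title{Cyclotomic objects, dualizability, and the range of Kaledin's conjecture}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Barwick and Glasman proved Kaledin's base change conjecture for a predual of the $\infty$-category of cyclotomic objects. We determine when it holds for cyclotomic objects themselves. It holds for all $R$-linear coefficient categories exactly when almost all proper Tate constructions of $R$ vanish, and we give an exact criterion for each individual dg category. We also classify the coefficient categories whose cyclotomic objects form a dualizable $\infty$-category. In particular, $p$-typical cyclotomic complexes are dualizable and self-dual, while integral cyclotomic complexes and cyclotomic spectra are not dualizable.
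\end{abstract}

\maketitle

\setcounter{tocdepth}{1}
\tableofcontents

\setcounter{section}{-1}

\section{Summary}

Fix a supernatural number $N$. The main cases are $N=\infty$ and $N=p^\infty$. Let $M$ be the multiplicative monoid of positive integers all of whose prime factors divide $N$ infinitely often. To a stable presentable $\infty$-category $\A$, Barwick and Glasman \cite{BG} attach an $\infty$-category $\A_\Phi$ of $N$-cyclotomic objects and a companion $\A_\Psi$ of cocyclotomic objects. Their main theorem, which is their interpretation of a conjecture of Kaledin \cite[(0.1)]{Kal}, provides equivalences
\[\A_\Phi\simeq\Fun^L(\Sp_\Psi,\A)\qquad\text{and}\qquad\A_\Psi\simeq\A\otimes\Sp_\Psi.\]

The square that this theorem shows to be cartesian is built from the companions. Kaledin's own square is built from cyclotomic objects:
\[\begin{tikzcd}
\A_\Phi & \Sp_\Phi\ar{l}\\
\A\ar{u} & \Sp.\ar{l}\ar{u}
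\end{tikzcd}\]
So the strongest form of the conjecture asserts that the base change functor
\[\kappa_{\A}\colon\A\otimes\Sp_\Phi\to\A_\Phi\]
is an equivalence for every $\A$. For dualizable $\A$, such as the derived $\infty$-category $\D(R)$ of a ring, this is formal. We prove it for large classes of $\A$ that need not be dualizable, including all dg categories in the $p$-typical case, and we show that it is false in general. We also construct a \emph{norm} $\Nm_{\A}\colon\A_\Psi\to\A_\Phi$, which factors through $\kappa_\A$, and we find out when it identifies the companion with $\A_\Phi$.

The answers involve the proper Tate constructions
\[K^{\tau C_{p^e}}\simeq(K^{hC_{p^{e-1}}})^{tC_p}.\]
Throughout, ``almost all'' means ``all but finitely many.'' Call a morphism $f\colon a\to b$ of a stable $\infty$-category \emph{tame} if its image in $\pi_0\hom(a,b)^{\tau C_q}$, formed for the trivial action, vanishes for almost all prime powers $q\in M$. Call a dualizable $\infty$-category \emph{tame} if all its compact morphisms are tame. Call a ring spectrum $R$ \emph{tame} if $R^{\tau C_q}=0$ for almost all prime powers $q\in M$.

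\begin{thm}\label{A}
For a stable presentable $\infty$-category $\A$, the following are equivalent.
\begin{enumerate}
\item[(a)] $\A$ is dualizable and tame.
\item[(b)] $\A_\Phi$ is dualizable.
\item[(c)] $\A_\Psi$ is dualizable.
\item[(d)] $\A$ is dualizable, and $\Nm_{\A}\colon\A_\Psi\to\A_\Phi$ is an equivalence.
\item[(e)] $\A$ is dualizable, and $\kappa_{\A\otimes\B}$ is an equivalence for every stable presentable $\B$.
\end{enumerate}
When they hold, the dual of $\A_\Phi$ is $(\A^\vee)_\Phi$.
\end{thm}

\begin{thm}\label{B}
For an $E_\infty$ ring $R$, the following are equivalent.
\begin{enumerate}
\item[(a)] $R$ is tame.
\item[(b)] $\kappa_\A$ is an equivalence for every $R$-linear presentable $\A$.
\item[(c)] $\kappa_\A$ is essentially surjective for $\A=\Mod(R)_\Psi$.
\item[(d)] $\Mod(R)_\Phi$ is dualizable.
\end{enumerate}
When they hold, $\A_\Psi\simeq\A\otimes\Sp_\Phi\simeq\A_\Phi$ for every $R$-linear presentable $\A$.
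\end{thm}

For dg categories, which are Kaledin's setting, we settle the question one category at a time. Let $\lambda_p$ be the standard character of $C_p$.

\begin{thm}\label{C}
Suppose $\A$ a $\ZZ$-linear presentable $\infty$-category, and let $\Pi$ be the set of primes in $M$. Then $\kappa_\A$ is an equivalence if and only if, for every family $(Y_p)_{p\in\Pi}$ of objects of $\A$ with circle action, the map
\[\colim_{j\colon\Pi\to\ZZ_{\geq0}}\ \prod_{p\in\Pi}\bigl(S^{j(p)\lambda_p}\otimes Y_p\bigr)^{hC_p}\longrightarrow\prod_{p\in\Pi}Y_p^{tC_p}\]
is an equivalence.
\end{thm}

\begin{cor}\label{D}
Suppose $M\neq\{1\}$.
\begin{enumerate}
\item If $N=p^\infty$, then $\A_\Psi\simeq\A\otimes\Sp_\Phi\simeq\A_\Phi$ for every $\ZZ$-linear presentable $\A$.
\item For an ordinary commutative ring $R$, the $\infty$-category $\D(R)_\Phi$ is dualizable if and only if almost all primes in $M$ are invertible in $R$. It is then self-dual. Thus $\D(\ZZ)_\Phi$ is dualizable for $N=p^\infty$ and is not for $N=\infty$.
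\item $\Sp_\Phi$ is not dualizable, and $\kappa_\A$ is not essentially surjective for $\A=\Sp_\Psi$.
\end{enumerate}
\end{cor}

The same method shows that the Nikolaus--Scholze $\infty$-categories of cyclotomic and $p$-cyclotomic spectra are not dualizable (Th.~\ref{NS}).

The argument has three steps.
\begin{enumerate}
\item We unroll the action of $M$. This turns $\A_\Phi$ into a limit along geometric fixed point functors, and $\A_\Psi$ into a colimit along their right adjoints.
\item We show that the failure of the norm to be an equivalence is annihilated by any composite of four tame morphisms. The point is a nilpotence estimate for Euler classes that is uniform in the group.
\item In the unrolled $\infty$-category, certain infinite sums are products. We deduce that compact morphisms vanish in almost all of the relevant strata, and this forces Tate constructions to vanish.
\end{enumerate}

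\subsection*{Earlier work} The closest result is the theorem of \cite{BG} quoted above, which we use. As there, $\D(R)_\Phi$ serves as the $\infty$-category of cyclotomic complexes; we do not compare it with the combinatorial model of \cite{Kal}. The Tate vanishing for $\ZZ$-modules in Lm.~\ref{Zvanish} is known: see Nikolaus--Scholze \cite[\S I.2]{NS} and Ayala--Mazel-Gee--Rozenblyum \cite{AMR2}, who use it to describe derived Mackey functors for $C_{p^n}$. The strata we use are those of \cite{AMR1,AMR2}. The theory of dualizable $\infty$-categories is due to Lurie, Clausen, Efimov and others \cite{SAG,Ef,KNP}. Step (2) draws on the nilpotence methods of Mathew--Naumann--Noel \cite{MNN} and on a Burnside ring argument in the style of Dress \cite{Dress}. Step (3) is in the spirit of Neeman's theorem that sheaves on a connected noncompact manifold have no nonzero compact objects \cite{Nee}.

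\subsection*{What remains open} We do not decide whether $\kappa_\A$ is an equivalence for an individual $\A$ that is not dualizable, is not linear over $\ZZ$ or a tame ring, and is not covered by Th.~\ref{A}(e).

\section{Unrolled cyclotomic objects}

Coefficient categories $\A,\B$ are always stable and presentable. We write $\hom$ for mapping spectra and $\X^\vee$ for $\Fun^L(\X,\Sp)$. The monoid $M$ is ordered by divisibility; it is directed and has a cofinal sequence.

\begin{rec}\label{dual}
A morphism $a\to b$ is \emph{compact} if, for every map $b\to\colim z_i$ to a filtered colimit, the composite from $a$ factors through some $z_i$. We use the following facts about a stable presentable $\X$; see \cite[Pr.~D.7.3.1]{SAG}, \cite[Part~1]{Ef}, and \cite[Ch.~2]{KNP}.
\begin{enumerate}
\item $\X$ is dualizable if and only if it is a retract in $\PrL$ of a compactly generated stable $\infty$-category, if and only if it satisfies (AB6): products distribute over filtered colimits.
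\item If $\X$ is dualizable, then every object is a filtered colimit of objects that map to it by compact morphisms, and every compact morphism is a composite of two compact morphisms.
\item If $\X$ is dualizable, then it is generated by $\X^{\omega_1}$, and the colimit functor $c\colon\Ind(\X^{\omega_1})\to\X$ has a fully faithful left adjoint $\hat y$. For $b\in\X^{\omega_1}$, the ind-object $\hat y(b)$ is represented by a sequence $b_0\to b_1\to\cdots$ in $\X^{\omega_1}$ of compact morphisms.
\end{enumerate}
We also use a formal fact, valid in any closed symmetric monoidal $\infty$-category: $\X$ is dualizable as soon as the identity lies in the essential image of $\X\otimes\X^\vee\to\Fun^L(\X,\X)$.
\end{rec}

\begin{rec}\label{equivariant}
Let $T$ be the circle group, and let $g$ range over the finite divisors of $N$. By \cite[\S\S2--3]{BG}, the $\infty$-category $\Sp_\cyc$ of cyclonic spectra is that of genuine $T$-spectra relative to the subgroups $C_g$, and $\A_\cyc\simeq\A\otimes\Sp_\cyc$. For $n\in M$ there are adjoint endofunctors
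\[i_n^\star\dashv i_{n,\star}\dashv i_n^!\]
of $\A_\cyc$, where $i_n^\star$ is the functor of geometric $C_n$-fixed points and $i_{n,\star}$ is fully faithful. The facts below are standard \cite{LMS,AMR2}.

Let $E_n=E\cF_+$ for the family $\cF$ of subgroups not containing $C_n$, and let $\widetilde E_n$ be the cofiber of $E_n\to\Sph$. Then $i_{n,\star}i_n^\star\simeq\widetilde E_n\otimes-$ and $i_{n,\star}i_n^!\simeq F(\widetilde E_n,-)$. Hence we have a natural cofiber sequence
\[i_n^!X\to i_n^\star X\to D_nX:=i_n^\star F(E_n,X).\]

Restriction $\A_\cyc\to\A\otimes\Sp^{C_g}$ preserves limits, colimits, tensors and cotensors. With $\cP$ the family of proper subgroups of $C_g$, set
\[\varphi^gX:=(\widetilde E\cP\otimes X)^{C_g}\qquad\text{and}\qquad\theta^gX:=F(\widetilde E\cP,X)^{C_g}.\]
The functor $\varphi^g$ preserves colimits, $\theta^g$ preserves limits, and
\[\varphi^gi_n^\star\simeq\varphi^{gn},\qquad\theta^gi_n^!\simeq\theta^{gn}.\]
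By isotropy separation and induction on $g$, the $\varphi^g$ are jointly conservative, and so are the $\theta^g$. If $V$ is a representation of $C_g$ with $V^{C_g}=0$, then both $\varphi^g$ and $\theta^g$ invert the Euler class $a_V\colon X\to S^V\otimes X$.
\end{rec}

\begin{ntn}
For a prime $p$ dividing $n$, let $\lambda_p$ be the character $z\mapsto z^{n/p}$ of $C_n$. For $Y\in\A^{BC_n}$, the \emph{proper Tate construction} $Y^{\tau C_n}$ is $\varphi^n$ of the Borel completion of $Y$. If $q>1$ is a power of $p$, then $\widetilde E\cP=S^{\infty\lambda_p}$, and so
\begin{equation}\label{tate}
Y^{\tau C_q}\simeq\colim_j\ (S^{j\lambda_p}\otimes Y)^{hC_q}.
\end{equation}
\end{ntn}

\begin{rec}\label{BG}
By definition, $\A_\Phi$ is the limit over $BM$ of $\A_\cyc$ along the $i_n^\star$, and $\A_\Psi=((\A^{\op})_\Phi)^{\op}$. So $\A_\Psi$ is the limit along the $i_n^!$, or equivalently the colimit in $\PrL$ along the $i_{n,\star}$. By \cite[\S4]{BG}, there are natural equivalences
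\begin{equation}\label{BGeq}
\A_\Phi\simeq\Fun^L(\Sp_\Psi,\A),\qquad\A_\Psi\simeq\A\otimes\Sp_\Psi.
\end{equation}
The functor $\kappa_\A$ is the canonical map from $\A\otimes\lim$ to $\lim(\A\otimes-)$. Under \eqref{BGeq} it is the canonical functor $\A\otimes(\Sp_\Psi)^\vee\to\Fun^L(\Sp_\Psi,\A)$. If $\A$ is dualizable, then $\A\otimes-$ preserves limits, and so $\kappa_\A$ is an equivalence.
\end{rec}

\begin{wrn}
In the proof in \cite[\S4]{BG}, the colimit is described as being taken along the $i_n^\star$. It must be taken along the $i_{n,\star}$, as the definition of $\A_\Psi$ given there dictates. Indeed, under $\A_\cyc\simeq\Fun^L(\Sp_\cyc,\A)$, the functor $i_{n,\star}$ is precomposition with $i_n^\star$, so its left adjoint is precomposition with $i_{n,\star}$.
\end{wrn}

\begin{cnstr}
Let $\Gamma$ be the group completion of $M$. Define
\[\LL(\A):=\lim_{k\in M^{\op}}(\A_\cyc,i^\star),\qquad\PP(\A):=\colim_{k\in M}(\A_\cyc,i_\star)\simeq\lim_{k\in M^{\op}}(\A_\cyc,i^!),\]
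with the colimit formed in $\PrL$. An object $Y$ of $\LL(\A)$ has \emph{levels} $Y_k$, with $Y_k\simeq i_{m/k}^\star Y_m$ for $k\mid m$. An object $Z$ of $\PP(\A)$ has levels $Z_k\simeq i^!_{m/k}Z_m$.

These are the values of the right and left Kan extensions along $BM\to B\Gamma$ of the diagrams in \ref{BG}, since the relevant comma categories are the poset $\Gamma$ under divisibility. So they carry actions of $\Gamma$, and
\[\A_\Phi\simeq\LL(\A)^{h\Gamma},\qquad\A_\Psi\simeq\PP(\A)_{h\Gamma}.\]
Orbits and fixed points for an action of $\Gamma$ in $\PrL$ agree, because colimits there are limits along right adjoints. In particular, $\kappa_\A$ is obtained from an equivariant functor $\A\otimes\LL(\Sp)\to\LL(\A)$.

The projection $Y\mapsto Y_k$ has a fully faithful right adjoint $\iota_k\colon\A_\cyc\to\LL(\A)$, given by $(\iota_kX)_m=i_{m/k,\star}X$ for $k\mid m$. It preserves colimits. The projection to level $1$ is $M$-equivariant. Passing to right adjoints, we find that $\iota_1$ is an $M$-equivariant morphism of $\PrL$, where $M$ acts through the $i_{n,\star}$ on the source and invertibly on the target. It therefore extends to a $\Gamma$-equivariant functor
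\[\Nm\colon\PP(\A)\to\LL(\A),\]
which is $\iota_k$ on the $k$-th term of the colimit. Taking orbits, we get the \emph{norm} $\Nm_\A\colon\A_\Psi\to\A_\Phi$. The formula for $\iota_k$ is compatible with tensoring with $\A$, so
\begin{equation}\label{factor}
\Nm_\A\simeq\kappa_\A\circ(\A\otimes\Nm_{\Sp}).
\end{equation}
\end{cnstr}

Nothing that concerns us is lost by unrolling.

\begin{lem}\label{unroll}
Let a discrete group $\Gamma$ act on stable presentable $\infty$-categories $\X$ and $\X'$.
\begin{enumerate}
\item If $\X^{h\Gamma}$ is dualizable, then so is $\X$.
\item An equivariant left adjoint $F\colon\X\to\X'$ is an equivalence if and only if $F^{h\Gamma}$ is.
\end{enumerate}
\begin{proof}
The forgetful functor $U\colon\X^{h\Gamma}\to\X$ preserves limits and colimits. It has a left adjoint $U^L$, and the identity is a retract of $UU^L\simeq\bigoplus_\gamma\gamma$. So every instance of the (AB6) comparison map in $\X$ is a retract of the image under $U$ of an instance in $\X^{h\Gamma}$. This proves (1).

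The right adjoint of $F$ is equivariant, so $U$ carries the unit and counit for $F^{h\Gamma}$ to those for $F$. Every object is a retract of one in the image of $U$, which gives the nontrivial implication in (2).
\end{proof}
\end{lem}

\begin{nul}\label{degrees}
A \emph{degree} is a rational number $d=g/k$, with $g$ a finite divisor of $N$ and $k\in M$. For such a $d$, let
\[u_d\colon\LL(\A)\to\A^{BT},\qquad u_dY:=\varphi^gY_k,\]
with the residual action of $T/C_g\cong T$. Up to equivalence this depends only on $d$. The functors $u_d$ preserve colimits and are jointly conservative.

Let $J_d$ be the right adjoint of $u_d$. It is the composite of Borel completion for $T/C_g$, the right adjoint $\widetilde E_g\otimes\mathrm{inf}(-)$ of geometric $C_g$-fixed points, and $\iota_k$. Writing two degrees $d,e$ over a common denominator, we read off
\begin{equation}\label{strata}
u_eJ_dY\simeq\begin{cases}Y^{\tau C_{e/d}}&\text{if $e/d$ is an integer,}\\0&\text{otherwise.}\end{cases}
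\end{equation}
\end{nul}

\section{Tame morphisms}

Tame morphisms are preserved by exact functors, covariant or contravariant. By \eqref{tate}, a class $f\in\pi_0K$ vanishes in $K^{\tau C_q}$, for $q$ a power of $p$, exactly when $a_{\lambda_p}^j\cdot f=0$ in $\pi_0(S^{j\lambda_p}\otimes K)^{hC_q}$ for some $j$. We are going to turn this into a statement about all cyclic groups at once. We begin with a familiar fact about phantom maps.

\begin{lem}\label{phantom}
Suppose $X_\bullet\to Y_\bullet\to Z_\bullet$ maps of sequences in a stable presentable $\infty$-category, both of which are null at each index. Then the composite induces the null map on colimits. The same holds for towers and limits.
\begin{proof}
Use the natural cofiber sequences $\bigoplus Y_r\to\colim Y_r\to\Sigma\bigoplus Y_r$. Since the first map is null on sums, $\colim X_r\to\colim Y_r$ lifts to $\bigoplus Y_r$. Since the second is null on sums, $\bigoplus Y_r\to\colim Z_r$ is null. The case of towers is dual.
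\end{proof}
\end{lem}

\begin{lem}\label{burnside}
Suppose $G$ a finite cyclic group and $Q$ a nonempty set of primes dividing its order. Let $W=\bigoplus_{p\in Q}\lambda_p$, and let $\cF$ be the family of subgroups whose index is divisible by at least two primes of $Q$. Then $a_W^2\otimes E\cF_+$ is null.
\begin{proof}
Let $K_p$ be the kernel of $\lambda_p$, and let $x_p=p-[G/K_p]$ in the Burnside ring $\pi_0^G\Sph$. Then $x_p$ restricts to zero on $K_p$. Since $a_W$ also restricts to zero on $K_p$, Frobenius reciprocity gives $x_pa_W=pa_W$.

Choose integers $c_p$ with $\sum_pc_p\prod_{p'\neq p}p'=1$, and put $x=\sum_pc_p\prod_{p'\neq p}x_{p'}$, where $p$ and $p'$ run through $Q$. Then $xa_W=a_W$. Every $H\in\cF$ lies in two of the $K_p$, so $x$ restricts to zero on $H$. Hence $x^{r+1}$ acts as zero on the $r$-skeleton of $E\cF_+$, and so does $a_W=x^{r+1}a_W$. Now apply Lm.~\ref{phantom} to the sequence of skeleta.
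\end{proof}
\end{lem}

The force of the next result is that $V$ does not depend on $l$.

\begin{prp}\label{uniform}
Suppose $f\colon a\to b$ a tame morphism of a stable $\infty$-category $\E$. Then there is an $s\in M$ with the following property. For every finite divisor $h$ of $N$ that is divisible by $s$, there is a representation $V$ of $C_h$ with $V^{C_h}=0$ such that, for every exact functor $X\colon\E\to\A_\cyc$ and every $l\in M$, the map
\[a_V\otimes D_lX(f)\colon D_lX(a)\to S^V\otimes D_lX(b)\]
is null in $\A\otimes\Sp^{C_h}$.
\begin{proof}
Let $K=\hom(a,b)$. Choose $s\in M$ divisible by all the prime powers $q\in M$ for which $f$ is nonzero in $K^{\tau C_q}$. For each prime $p\in M$, let $q(p)$ be the least power of $p$ not dividing $s$. Choose $j(p)$ so that
\begin{equation}\label{basic}
a_{\lambda_p}^{j(p)}\otimes f\colon(EC_{q(p)})_+\to S^{j(p)\lambda_p}\otimes K
\end{equation}
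is null as a map of genuine $C_{q(p)}$-spectra. Given $h$, put
\[V=\bigoplus_{p\in M,\ p\mid h}(j(p)+2)\lambda_p.\]

Since $D_1=0$, we may assume $l>1$. Let $G=C_{hl}$, and let $Q$ be the set of primes dividing $l$. For $p\in Q$, the number $q(p)$ divides $hl$; let $H_p\subset G$ be the subgroup of that index. Let $\cF'$ be the family of subgroups contained in some $H_p$. A subgroup that does not contain $C_l$ has index divisible by $p^{v_p(h)+1}$ for some $p\in Q$, so it lies in $\cF'$. Hence $E_l\to\Sph$ factors through $E\cF'_+$ over $G$.

Put $U'=\bigoplus_{p\in Q}j(p)\lambda_p$, and consider the cofiber sequence
\[\bigoplus_{p\in Q}E(G/H_p)_+\to E\cF'_+\to Z.\]
By inflating \eqref{basic}, we see that $a_{U'}\otimes f\colon E\cF'_+\to S^{U'}\otimes K$ vanishes on the first term. So it factors through $Z$. The geometric fixed points of $Z$ vanish at every subgroup that lies in at most one of the $H_p$. Thus $Z\simeq E\cF_+\otimes Z$ for the family $\cF$ of Lm.~\ref{burnside}, and $a_W^2\otimes Z$ is null. With $U=U'\oplus2W$, we conclude that
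\[a_U\otimes f\colon E_l\to S^U\otimes K\]
is null.

For any $Y\in\A\otimes\Sp^G$, the evaluation $E_l\otimes F(E_l,Y)\to Y$ factors through $E_l\otimes Y$. By adjunction, the map $F(E_l,Y)\to F(E_l,S^U\otimes K\otimes Y)$ induced by $a_U\otimes f$ is therefore null. Now $X(f)$ factors as $X(a)\to K\otimes X(a)\to X(b)$, where the first map is $f\otimes\id$. It follows that $a_U\otimes F(E_l,X(f))$ is null over $G$.

Finally, take geometric $C_l$-fixed points. This carries $a_U$ to the Euler class of $U^{C_l}$. The character $\lambda_p$ of $G$ is trivial on $C_l$ exactly when $p\mid h$, in which case it descends to the character $\lambda_p$ of $C_h$. So $U^{C_l}$ is a summand of $V$, and the claim follows.
\end{proof}
\end{prp}

\begin{cnstr}\label{defects}
Let $\nu$ be the right adjoint of $\Nm\colon\PP(\A)\to\LL(\A)$. For $n\in M$ and a finite divisor $g$ of $N$, define exact functors $\delta\colon\LL(\A)\to\A$ and $\varepsilon\colon\PP(\A)\to\A$ by
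\[\delta(Y):=\varphi^g\bigl(\cofib(\Nm\,\nu Y\to Y)_n\bigr),\qquad\varepsilon(Z):=\theta^g\bigl(\cofib(Z\to\nu\,\Nm Z)_n\bigr).\]
By joint conservativity, $\Nm$ is an equivalence if these \emph{defects} vanish for all $n$ and $g$.

We have $\Nm Z\simeq\colim_m\iota_mZ_m$ and $Y\simeq\lim_m\iota_mY_m$. Therefore
\[(\Nm Z)_k\simeq\colim_m\ i_{m/k}^\star Z_m,\qquad(\nu Y)_k\simeq\lim_m\ i^!_{m/k}Y_m.\]
Since $Y_k\simeq i_{m/k}^\star Y_m$, the cofiber of $(\nu Y)_k\to Y_k$ is $\lim_mD_{m/k}Y_m$. Since $Z_k\simeq i^!_{m/k}Z_m$, the cofiber of $Z_k\to(\Nm Z)_k$ is $\colim_mD_{m/k}Z_m$. At level $n$, the counit is the colimit over $k$ of $i^\star_{k/n}$ applied to the first of these maps, and the unit is the limit over $k$ of $i^!_{k/n}$ applied to the second. With indices $n\mid k\mid m$, we obtain natural equivalences
\begin{equation}\label{defect}
\begin{aligned}
\delta(Y)&\simeq\colim_k\ \varphi^{gk/n}\lim_m\ D_{m/k}Y_m,\\
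\varepsilon(Z)&\simeq\lim_k\ \theta^{gk/n}\colim_m\ D_{m/k}Z_m.
\end{aligned}
\end{equation}

Suppose that $F\colon\A\to\A'$ preserves limits and colimits. Then $F\otimes\Sp_\cyc$ commutes with $i_n^\star$, $i_{n,\star}$ and $\varphi^g$. It also preserves limits and commutes with $i_n^!$ and $\theta^g$, as one sees by passing to left adjoints. So $\LL(F)$ and $\PP(F)$ are computed levelwise, and $F$ commutes with the defects.
\end{cnstr}

\begin{prp}\label{four}
Each defect sends any composite of four tame morphisms to a null map.
\begin{proof}
Let $f_i\colon Y^{i-1}\to Y^i$, for $1\le i\le4$, be tame morphisms of $\LL(\A)$. For all sufficiently divisible $k$, Pr.~\ref{uniform} applies to each $f_i$ with $h=gk/n$, and it provides representations $V_i$. We use it for the exact functors $Y\mapsto Y_m$ and $l=m/k$. It shows that both maps of towers
\[D_{m/k}Y^0_m\to S^{V_1}\otimes D_{m/k}Y^1_m\to S^{V_1\oplus V_2}\otimes D_{m/k}Y^2_m\]
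in $\A\otimes\Sp^{C_h}$ are null at each index $m$. By Lm.~\ref{phantom}, their composite is null on the limit. Since $\varphi^h$ inverts Euler classes, the functor $Y\mapsto\varphi^{h}\lim_mD_{m/k}Y_m$ annihilates $f_2f_1$. Likewise it annihilates $f_4f_3$. By Lm.~\ref{phantom} applied in the variable $k$, and by \eqref{defect}, the map $\delta(f_4f_3f_2f_1)$ is null.

The argument for $\varepsilon$ is the same, with $\theta^h$ in place of $\varphi^h$ and with limits and colimits exchanged.
\end{proof}
\end{prp}

\begin{cor}\label{positive}
The norm is an equivalence for each of the following coefficient categories.
\begin{enumerate}
\item Any $R$-linear $\A$, where $R$ is a tame $E_\infty$ ring.
\item Any $\A\otimes\B$, where $\A$ is dualizable and tame and $\B$ is arbitrary.
\end{enumerate}
\begin{proof}
By Lm.~\ref{unroll}, it suffices to show that the defects vanish.

In case (1), the mapping spectra $K$ of $\LL(\A)$ and $\PP(\A)$ are $R$-modules, so $K^{\tau C_q}$ is an $R^{\tau C_q}$-module. Thus all identity maps are tame, and Pr.~\ref{four} applies.

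In case (2), let $\A_0=\A^{\omega_1}$, and let
\[\widehat\B:=\Ind(\A_0)\otimes\B\simeq\Fun^{\mathrm{ex}}(\A_0^{\op},\B).\]
Tensoring the adjunction of \ref{dual}(3) with $\B$, we get a functor $c\colon\widehat\B\to\A\otimes\B$ that preserves limits and colimits, and a left adjoint section $\hat y$ of it. Identify $\A\otimes\B$ with the $\infty$-category of limit-preserving functors $\A^{\op}\to\B$. Then $c$ is precomposition with $\hat y\colon\A\to\Ind(\A_0)$. So, for $W\in\widehat\B$ and $b\in\A_0$,
\begin{equation}\label{almost}
(cW)(b)\simeq\lim_rW(b_r),
\end{equation}
where $b_0\to b_1\to\cdots$ is a sequence of compact, and hence tame, morphisms.

Using $\hat y$, lift a given $Y\in\LL(\A\otimes\B)$ to $\widehat Y\in\LL(\widehat\B)$. Then $\delta(Y)\simeq cW$ for $W=\delta(\widehat Y)$. Evaluation at $a\in\A_0$ preserves limits and colimits, so $W(a)\simeq\delta(\widehat Y(a))$, where $a\mapsto\widehat Y(a)$ is an exact functor $\A_0^{\op}\to\LL(\B)$. By Pr.~\ref{four}, the maps $W(b_{r+4})\to W(b_r)$ are null. So \eqref{almost} vanishes for all $b$, and $\delta(Y)=0$. The same argument applies to $\PP$ and $\varepsilon$.
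\end{proof}
\end{cor}

\section{Compact morphisms}

We turn to the obstruction. The mechanism is formal, and we use it twice.

\begin{lem}\label{sumprod}
Suppose $u_n\colon\X\to\X_n$, for $n\in I$, exact functors between stable presentable $\infty$-categories. Suppose given in each $\X_n$ a class of \emph{thin} objects, containing $0$ and closed under shifts, such that:
\begin{enumerate}
\item every object of $\X_n$ is the limit of a tower of thin objects;
\item for every family of thin objects $t_n\in\X_n$, the functors $\hom(u_n(-),t_n)$ are represented by objects $J_nt_n$, and $\bigoplus_nJ_nt_n\to\prod_nJ_nt_n$ is an equivalence.
\end{enumerate}
If $\xi$ is a composite of two compact morphisms of $\X$, then $u_n\xi$ is null for almost all $n$.
\begin{proof}
Let $f\colon x\to x'$ be compact. Say that $n$ is \emph{good} for $f$ if every map from $u_nx'$ to a thin object becomes null after composition with $u_nf$. For each $n$ that is not good, choose a map $x'\to J_nt_n$ whose composite with $f$ is not null. Together these give a map $x'\to\prod J_nt_n\simeq\bigoplus J_nt_n$. Its composite with $f$ factors through a finite sum. So almost all $n$ are good.

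Let $f'\colon x'\to x''$ also be compact, and let $n$ be good for both $f$ and $f'$. Write $u_nx''\simeq\lim_rt_r$ with $t_r$ thin. The components $u_nx'\to t_r$ of $u_nf'$ are null, so $u_nf'$ factors through $\prod_r\Sigma^{-1}t_r$. Every map from $u_nx'$ to this product becomes null after composition with $u_nf$.
\end{proof}
\end{lem}

\begin{lem}\label{null}
If $\xi$ is a composite of two compact morphisms of $\LL(\A)$, then $u_{1/n}\xi$ is null in $\A^{BT}$ for almost all $n\in M$.
\begin{proof}
Call $Y\in\A^{BT}$ thin if $Y^{\tau C_g}=0$ for all finite divisors $g>1$ of $N$. Any $Y$ is the limit of the tower $F(S(\mathbb C^r)_+,Y)$. Restricted to $C_g$, each term is built from finitely many coinduced objects, so it is thin.

If $t$ is thin, then \eqref{strata} shows that $J_{1/n}t$ is concentrated in degree $1/n$. Its level $k$ is therefore zero unless $n\mid k$. So, in a family $(J_{1/n}t_n)_{n\in M}$, only finitely many members are nonzero at each level, and the sum is also the product. Apply Lm.~\ref{sumprod}.
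\end{proof}
\end{lem}

Geometric fixed points carry the sphere to the sphere. Choosing equivalences along a cofinal sequence in $M$, we obtain an object $\mathbf 1\in\LL(\Sp)$ all of whose levels are $\Sph$. The functor $b\mapsto b\otimes\mathbf 1$, followed by the object underlying $u_1$, exhibits $\A$ as a retract of $\LL(\A)$.

\begin{lem}\label{criterion}
Suppose $\A$ dualizable. Suppose that for every compact morphism $f\colon a\to b$ of $\A$ there is a map $\xi\colon X\to b\otimes\mathbf 1$ in $\LL(\A)$ such that $f$ factors through the morphism of $\A$ underlying $u_1\xi$, and such that $u_{1/n}\xi$ is null for almost all $n\in M$. Then $\A$ is tame.
\begin{proof}
By \ref{dual}(2), it suffices to prove that $ff'$ is tame for compact morphisms $f'\colon a'\to a$ and $f\colon a\to b$. Choose $\xi$ for $f$, and let $q\in M$ be a power of a prime $p$ such that $u_{1/q}\xi$ is null.

For $Y\in\LL(\A)$, the Borel completion of $Y_q$ gives a natural map
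\[u_1Y\simeq\varphi^qY_q\to(u_{1/q}Y)^{\tau C_q}\]
in $\A$. For $Y=b\otimes\mathbf 1$ it is, up to sign, the canonical map $b\to b^{\tau C_q}$. By naturality along $\xi$, the composite $a\to b\to b^{\tau C_q}$ is null.

Write $b^{\tau C_q}\simeq\colim_jZ_j$ as in \eqref{tate}. Then $a\to Z_0$ lifts to $\colim_j\fib(Z_0\to Z_j)$. As $f'$ is compact, $a'\to Z_j$ is null for some $j$. Since
\[\hom(a',Z_j)\simeq\bigl(S^{j\lambda_p}\otimes\hom(a',b)\bigr)^{hC_q},\]
the class $ff'$ vanishes in $\hom(a',b)^{\tau C_q}$.
\end{proof}
\end{lem}

\begin{prp}\label{negative}
Suppose either that $\A_\Phi$ is dualizable, or that $\A$ is dualizable and $\Nm_\A$ is an equivalence. Then $\A$ is dualizable and tame.
\begin{proof}
In the first case, $\LL(\A)$ is dualizable by Lm.~\ref{unroll}, and so is its retract $\A$. Let $f\colon a\to b$ be compact. Write $b\otimes\mathbf 1$ as a filtered colimit of objects that map to it by compact morphisms. Since $u_1$ preserves colimits, $f$ factors through $u_1\xi$ for one of these morphisms $\xi$. By \ref{dual}(2) and Lm.~\ref{null}, the hypothesis of Lm.~\ref{criterion} holds.

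In the second case, Lm.~\ref{unroll} shows that $b\otimes\mathbf 1\simeq\Nm Z\simeq\colim_k\iota_kZ_k$ for some $Z\in\PP(\A)$. So $f$ factors through $u_1\xi$ for one of the maps $\xi\colon\iota_kZ_k\to b\otimes\mathbf 1$. We have $u_{1/n}\iota_k=0$ unless $n\mid k$, so Lm.~\ref{criterion} applies again.
\end{proof}
\end{prp}

The cyclotomic spectra of Nikolaus--Scholze \cite[\S II.1]{NS} are known to agree with the genuine ones in the bounded below range. That does not suffice to transfer a statement about dualizability, so we treat them directly.

\begin{thm}\label{NS}
The Nikolaus--Scholze $\infty$-categories of cyclotomic spectra and of $p$-cyclotomic spectra are not dualizable. The latter may be defined with actions of either $T$ or $C_{p^\infty}$.
\begin{proof}
Let $G$ be the acting group, let $\Pi$ be the set of all primes or $\{p\}$, and let $\Gamma$ be the multiplicative group generated by $\Pi$. Let $\X$ be the lax equalizer whose objects are families $(X_\gamma)_{\gamma\in\Gamma}$ in $\Sp^{BG}$ with maps $X_{p\gamma}\to X_\gamma^{tC_p}$ for $p\in\Pi$. The $\infty$-category in question is $\X^{h\Gamma}$. By Lm.~\ref{unroll}, it suffices to show that $\X$ is not dualizable.

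By \cite[Pr.~II.1.5]{NS}, $\X$ is stable and presentable, its colimits are computed componentwise, and its mapping spectra are the evident equalizers. Call $Y\in\Sp^{BG}$ thin if $Y^{tC_p}=0$ for all $p\in\Pi$. The skeleta of $EG$ exhibit every object as the limit of a tower of thin ones. A family of thin objects $t_\gamma$ defines an object $t$ of $\X$, and
\[\hom(X,t)\simeq\prod_\gamma\hom(X_\gamma,t_\gamma).\]
So $t$ is both the sum and the product of its components, and Lm.~\ref{sumprod} applies to the functors $X\mapsto X_\gamma$.

Let $\mathbf 1\in\X$ be the constant family on the cyclotomic sphere. If $\X$ were dualizable, then by \ref{dual}(2) there would be a composite of two compact morphisms $X\to\mathbf 1$ with $\pi_0X_1\to\pi_0\Sph$ surjective. Fix $p\in\Pi$. By Lm.~\ref{sumprod}, $X_{p^{-r}}\to\Sph$ is equivariantly null for some $r\geq1$. Iterating the structure maps, we find that
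\[X_1\to\Sph\to\Sph^{tC_p\cdots tC_p}\qquad(r\text{ Tate constructions})\]
is null. But $\Sph\to\Sph^{tC_p}$ is the $p$-completion by the Segal conjecture \cite{Lin,Gun}, and $(-)^{tC_p}$ inverts $p$-adic equivalences of bounded below spectra \cite[Lm.~I.2.9]{NS}. So the second map is the $p$-completion, which is nonzero on $\pi_0$. This is a contradiction.
\end{proof}
\end{thm}

\section{Kaledin's square}

We can now assemble the classification.

\begin{proof}[Proof of Th.~\ref{A}]
By Cor.~\ref{positive}, (a) implies (d). By Pr.~\ref{negative}, each of (b) and (d) implies (a).

Assume (a). Then $\kappa_\A$ and $\Nm_\A$ are equivalences, so $\A\otimes\Nm_{\Sp}$ is one by \eqref{factor}. Hence $\B\otimes\A\otimes\Nm_{\Sp}$ is an equivalence for every $\B$. So is $\Nm_{\A\otimes\B}$, by Cor.~\ref{positive}. Now \eqref{factor} gives (e).

For any dualizable $\A$, the equivalences \eqref{BGeq} give
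\begin{equation}\label{pairing}
\Fun^L((\A^\vee)_\Psi,\B)\simeq\Fun^L(\Sp_\Psi,\A\otimes\B)\simeq(\A\otimes\B)_\Phi.
\end{equation}
In particular, $((\A^\vee)_\Psi)^\vee\simeq\A_\Phi\simeq\A\otimes\Sp_\Phi$, and $\kappa_{\A\otimes\B}$ is the canonical functor
\[\B\otimes((\A^\vee)_\Psi)^\vee\to\Fun^L((\A^\vee)_\Psi,\B).\]
So (e) implies that $(\A^\vee)_\Psi$ is dualizable, with dual $\A_\Phi$. This gives (b). We have shown that (a), (b), (d) and (e) are equivalent, and (b) and (d) together give (c).

Assume (c). Then $\PP(\A)$ is dualizable by Lm.~\ref{unroll}. So is $\A$, because it is a retract of $\PP(\A)$: insert $a\otimes\Sph$ in the first term of the colimit, and return by the object underlying $u_1\circ\Nm$. By \eqref{pairing}, $(\A^\vee)_\Phi\simeq(\A_\Psi)^\vee$ is dualizable. Thus $\A^\vee$ satisfies (b), and hence (c). So $\A_\Phi\simeq((\A^\vee)_\Psi)^\vee$ is dualizable, which is (b).

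Finally, under these conditions $(\A_\Phi)^\vee\simeq(\A_\Psi)^\vee\simeq(\A^\vee)_\Phi$.
\end{proof}

\begin{proof}[Proof of Th.~\ref{B}]
Assume (a), and let $\A$ be $R$-linear. By Cor.~\ref{positive}, both $\Nm_\A$ and $\Nm_{\Mod(R)}$ are equivalences. As $\Mod(R)$ is dualizable, \eqref{factor} shows that $\Mod(R)\otimes\Nm_{\Sp}$ is an equivalence. Tensoring with $\A$ over $\Mod(R)$, we see that $\A\otimes\Nm_{\Sp}$ is one too. By \eqref{factor} again, so is $\kappa_\A$. This proves (b) and the last sentence of the theorem.

Clearly (b) implies (c). Assume (c), and put $\X=\Mod(R)_\Psi\simeq\Mod(R)\otimes\Sp_\Psi$. By \eqref{BGeq}, the functor $\kappa_\X$ is the canonical functor
\[\X\otimes_{\Mod(R)}\Fun^L_R(\X,\Mod(R))\to\Fun^L_R(\X,\X).\]
The identity lies in its essential image, so $\X$ is dualizable over $\Mod(R)$. Since $\Mod(R)$ is dualizable over $\Sp$, so is $\X$. Now Th.~\ref{A} gives (d).

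Assume (d). By Th.~\ref{A}, the compact morphism $\id_R$ is tame. So $1=0$ in the ring $\pi_0R^{\tau C_q}$ for almost all prime powers $q\in M$, which is (a).
\end{proof}

It remains to say which rings are tame. The following is well known \cite{NS,AMR2}, but we need it with coefficients.

\begin{lem}\label{Zvanish}
Suppose $\A$ is $\ZZ$-linear and $Y\in\A^{BT}$. Then $Y^{\tau C_n}=0$ for every composite number $n$. For a prime $p$, the object $Y^{tC_p}$ is killed by $p$, and $(Y^{tC_p})^{tC_p}=0$.
\begin{proof}
Let $n$ be divisible by $pp'$, where the primes $p$ and $p'$ may be equal. The Euler class of $V=\lambda_p\oplus\lambda_{p'}$ in $H^*(C_n;\ZZ)=\ZZ[t]/(nt)$ is $(n/p)(n/p')t^2=0$. Hence $a_V\otimes Y$ is null in $\A^{BC_n}$, and so $Y^{\tau C_n}=0$.

For $n=p^2$, the representation $V$ is inflated from $C_{p^2}/C_p$. So $a_V\otimes Y^{tC_p}$ is null as well, and $(Y^{tC_p})^{tC_p}=0$. Lastly, $Y^{tC_p}$ is a module over $\ZZ^{tC_p}$, in which $p=0$.
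\end{proof}
\end{lem}

\begin{exm}\label{rings}
If $R$ is an ordinary commutative ring, then $\pi_0R^{tC_p}=R/p$. By Lm.~\ref{Zvanish}, $R$ is tame exactly when almost all primes in $M$ are invertible in $R$.

If $R$ is any bounded above $E_\infty$ ring, then $R^{\tau C_{p^e}}=0$ for $e\geq2$ by the Tate fixpoint lemma \cite[Lm.~I.2.2]{NS}. So $R$ is tame whenever $M$ contains only finitely many primes.

On the other hand, there is a ring map $\pi_0KU^{hC_{p^e}}\to\ZZ_p[\zeta_{p^e}]$ that sends the Euler class $1-\lambda_p$ to $1-\zeta_p\neq0$. So $KU^{\tau C_{p^e}}\neq0$ for all $e\geq1$. If $M\neq\{1\}$, it follows that no ring with a unital map to $KU$ is tame. This includes $\Sph$, $MU$, $ko$ and $ku$.
\end{exm}

Cor.~\ref{D} now follows from Ths.~\ref{A} and \ref{B}, Ex.~\ref{rings}, and the self-duality of $\D(R)$.

\section{Coefficients in a dg category}

In this section $\A$ is $\ZZ$-linear. Let $u=(u_d)_d\colon\LL(\A)\to\prod_d\A^{BT}$, and let $J$ be its right adjoint, so that $J(Y)=\prod_dJ_dY_d$. Geometric fixed points do not commute with products in general, but they commute with this one.

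\begin{lem}\label{cofree}
For every degree $e$, the canonical map
\[u_eJ(Y)\to\prod_du_eJ_dY_d\simeq Y_e\times\prod_p(Y_{e/p})^{tC_p}\]
is an equivalence. Here $p$ runs over the primes such that $e/p$ is a degree.
\begin{proof}
The identification of the target is \eqref{strata} together with Lm.~\ref{Zvanish}. Put $X_k=\prod_d(J_dY_d)_k$ in $\A_\cyc$. We claim that each $\varphi^g$ commutes with this product.

For $g'\mid g$, the object $\varphi^{g'}(J_dY_d)_k$ is zero unless $g'/(kd)$ is either $1$ or a prime $p$, and in the latter case it is killed by $p$. For almost all $d$, none of the numbers $g'/(kd)$ is $1$ or a prime dividing $g$. For those $d$, the integer $g$ acts invertibly on the restriction of $(J_dY_d)_k$ to $C_g$. On the objects of $\A\otimes\Sp^{C_g}$ on which $g$ is invertible, an idempotent of the localized Burnside ring exhibits $\varphi^g$ as a natural retract of $(-)^{C_g}$. So $\varphi^g$ preserves products of such objects, and the claim follows.

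By joint conservativity, the maps $i^\star_{m/k}X_m\to X_k$ are equivalences. So the $X_k$ are the levels of the product $J(Y)$, and the claim gives the lemma.
\end{proof}
\end{lem}

\begin{lem}\label{resolution}
Every object of $\LL(\A)$ is the fiber of a map between objects in the essential image of $J$.
\begin{proof}
Let $Q$ be the cofiber of the unit $X\to JuX$. By Lm.~\ref{cofree}, we have $u_eQ\simeq\prod_p(u_{e/p}X)^{tC_p}$. Let $\ell$ be a prime. By Lm.~\ref{Zvanish}, the functor $(-)^{tC_\ell}$ kills the factor with $p=\ell$, if there is one, and $\ell$ acts invertibly on the product of the others. So $(u_eQ)^{tC_\ell}=0$ for all $e$ and $\ell$. By Lm.~\ref{cofree} again, $Q\to JuQ$ is an equivalence.
\end{proof}
\end{lem}

\begin{proof}[Proof of Th.~\ref{C}]
By Lm.~\ref{unroll}, we may work with $\kappa\colon\A\otimes\LL(\Sp)\to\LL(\A)$.

This functor is conservative. Indeed, $\ZZ_{(p)}$ is tame for every prime $p$, so by Th.~\ref{B} the functor $\kappa$ is an equivalence on $p$-local objects. Thus $\kappa X=0$ implies $X\otimes\ZZ_{(p)}=0$ for all $p$, whence $X=0$. So $\kappa$ is an equivalence if and only if its right adjoint is fully faithful.

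Choose a regular cardinal $\alpha$ such that $\A$ is $\alpha$-compactly generated. Then $\widehat\A=\Ind(\A^\alpha)$ is $\ZZ$-linear and compactly generated, and the colimit functor $c\colon\widehat\A\to\A$ has a fully faithful right adjoint $y$. The functor $\LL(c)$ is the composite
\[\LL(\widehat\A)\simeq\widehat\A\otimes\LL(\Sp)\to\A\otimes\LL(\Sp)\xrightarrow{\ \kappa\ }\LL(\A),\]
in which the first arrow is a localization. So $\kappa$ is an equivalence if and only if the counit $\LL(c)\LL(c)^R\to\id$ is one. By Lm.~\ref{resolution}, it suffices to test this on the objects $J(Y)$.

Since $u\circ\LL(c)\simeq c\circ u$, we have $\LL(c)^RJ(Y)\simeq J(yY)$. By Lm.~\ref{cofree}, the counit in degree $e$ is the product of $\id_{Y_e}$ and the comparison map
\begin{equation}\label{compare}
c\Bigl(\prod_p(yY_{e/p})^{tC_p}\Bigr)\to\prod_p(Y_{e/p})^{tC_p}.
\end{equation}
Put $Z_{p,j}=(S^{j\lambda_p}\otimes Y_{e/p})^{hC_p}$. As $y$ preserves limits, \eqref{tate} gives $(yY_{e/p})^{tC_p}\simeq\colim_jyZ_{p,j}$. By (AB6) in $\widehat\A$, the source of \eqref{compare} is
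\[c\Bigl(\colim_j\ y\prod_pZ_{p,j(p)}\Bigr)\simeq\colim_j\ \prod_pZ_{p,j(p)},\]
where $j$ now ranges over functions of $p$.

The primes with $e/p$ a degree are those in $\Pi$ together with finitely many others, and there are no others when $e=1$. Finitely many factors do not affect whether \eqref{compare} is an equivalence. So the maps \eqref{compare} are equivalences for all $Y$ and $e$ exactly when the condition of the theorem holds.
\end{proof}

\begin{thebibliography}{99}

\bibitem{AMR1} D.~Ayala, A.~Mazel-Gee, and N.~Rozenblyum, \emph{Stratified noncommutative geometry}, arXiv:1910.14602.

\bibitem{AMR2} D.~Ayala, A.~Mazel-Gee, and N.~Rozenblyum, \emph{Derived Mackey functors and $C_{p^n}$-equivariant cohomology}, arXiv:2105.02456.

\bibitem{BG} C.~Barwick and S.~Glasman, \emph{Cyclonic spectra, cyclotomic spectra, and a conjecture of Kaledin}, arXiv:1602.02163.

\bibitem{Dress} A.~Dress, \emph{A characterisation of solvable groups}, Math. Z. \textbf{110} (1969), 213--217.

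\bibitem{Ef} A.~I.~Efimov, \emph{K-theory and localizing invariants of large categories}, arXiv:2405.12169.

\bibitem{Gun} J.~H.~C.~Gunawardena, \emph{Segal's conjecture for cyclic groups of (odd) prime order}, J.~T.~Knight Prize Essay, Cambridge, 1980.

\bibitem{Kal} D.~Kaledin, \emph{Cyclotomic complexes}, Izv. Math. \textbf{77} (2013); arXiv:1003.2810.

\bibitem{KNP} A.~Krause, T.~Nikolaus, and P.~P\"utzst\"uck, \emph{Sheaves on manifolds}, lecture notes, M\"unster, 2024.

\bibitem{LMS} L.~G.~Lewis, J.~P.~May, and M.~Steinberger, \emph{Equivariant stable homotopy theory}, Lecture Notes in Math. 1213, Springer, 1986.

\bibitem{Lin} W.-H.~Lin, \emph{On conjectures of Mahowald, Segal and Sullivan}, Math. Proc. Cambridge Philos. Soc. \textbf{87} (1980), 449--458.

\bibitem{SAG} J.~Lurie, \emph{Spectral algebraic geometry}, 2018.

\bibitem{MNN} A.~Mathew, N.~Naumann, and J.~Noel, \emph{Nilpotence and descent in equivariant stable homotopy theory}, Adv. Math. \textbf{305} (2017), 994--1084.

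\bibitem{Nee} A.~Neeman, \emph{On the derived category of sheaves on a manifold}, Doc. Math. \textbf{6} (2001), 483--488.

\bibitem{NS} T.~Nikolaus and P.~Scholze, \emph{On topological cyclic homology}, Acta Math. \textbf{221} (2018), 203--409.

\end{thebibliography}

\end{document}
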